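\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
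\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Individual CM values of the difference of a Hauptmodul]{Difference of a Hauptmodul for an arbitrary congruence group and Gross--Zagier type formulas for individual CM values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03; 11G15; 11G18; 14G40}
\keywords{Hauptmodul; Gross--Zagier CM value formula; Lubin--Tate tower; local height}

\begin{abstract}
Let $\pi$ be a Hauptmodul for any congruence group of genus zero. We give a finite formula for the valuation of $\pi(\tau_1)-\pi(\tau_2)$ at every prime ideal, for every pair of inequivalent CM points. No norm is taken, and there is no condition on the level, the discriminants or the prime. The same formula gives the local heights of CM points on modular curves of any genus. The main tool is a $p$-adic Jensen formula on the Lubin--Tate tower.
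\end{abstract}
\maketitle

\section{Introduction}

Gross and Zagier \cite{GZ} factored the norm of $j(\tau_1)-j(\tau_2)$ for CM points of coprime fundamental discriminants. Ye \cite[Theorem 1.4]{Ye} showed that the difference $\pi_N(z_1)-\pi_N(z_2)$ of a Hauptmodul for a genus zero group $\Gamma_0(N)$ is a Borcherds lift. He combined this with the big CM value formula of \cite{BKY} to evaluate the sum of $\log|\pi_N(\tau_1)-\pi_N(\tau_2)|$ over a CM cycle, for $N\in\{3,5,7,13\}$ and coprime fundamental discriminants \cite[Theorem 1.11]{Ye}.

Norm formulas are also known for $j$ and more general discriminants \cite{LV}, for Weber functions \cite{Ro,YY,LY,TY}, and for resultants and discriminants at prime level \cite{YeCY}. A norm does not determine the factorization of a single value. Single values were factored for $j$ and fundamental discriminants in \cite{GZ,Do}. Ehlen \cite{Eh} did the same for functions on $X_0(N)$ with Heegner divisor, evaluated at Heegner points of square-free discriminant.

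In this paper we remove from Ye's CM value formula the restriction on the group, the restriction on the discriminants, and the sum over the cycle. The difficulty lies at the supersingular primes which divide the level or the conductors.

A \emph{congruence group} is a subgroup $\Gamma\subset\PGL_2^+(\Q)$ containing the image of some $\Gamma(N)$ with finite index. Examples are $\Gamma_0(N)$, $\Gamma_1(N)$, $\Gamma(N)$ and all the groups of monstrous moonshine. Let $\ind\Gamma$ be the covolume of $\Gamma$ divided by that of $\PSL_2(\Z)$. Let $\widehat\Gamma\subset M_2(\widehat\Z)$ be the closure of the set of primitive integral matrices representing elements of $\Gamma$. Fix a prime $p$ and an embedding of $\overline\Q\subset\C$ into $\C_p$. Write $v$ for the valuation with $v(p)=1$, and from now on put $|\cdot|=p^{-v}$. Haar measure on $\Q_p$ gives $\Z_p$ mass one.

A \emph{CM point} is any imaginary quadratic $\tau\in\HH$. The curve $E_\tau=\C/(\Z\tau+\Z)$ is defined over $\overline\Q$ and has good reduction $\tE_\tau$ over $\F=\overline{\F}_p$. The basis $(\tau,1)$ identifies each Tate module $T_\ell E_\tau$ with the row vectors $\Z_\ell^2$, on which matrices act from the right. For CM points $\tau_1,\tau_2$ put $E_i=E_{\tau_i}$, $V_i=T_pE_i\otimes\Q$ and $L_i=\Q_p(\tau_i)\subset\C_p$. Let $d_i$ be the discriminant of the \emph{field} $\Q(\tau_i)$. A quasi-isogeny $\phi:\tE_1\to\tE_2$ has a matrix $\phi_\ell$ for every $\ell\ne p$, and we set
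\[
K(\phi)=\{k\in M_2(\Z_p):\ (k,(\phi_\ell)_{\ell\neq p})\in\widehat\Gamma\}.
\]
We regard $k\in K(\phi)$ as a linear map $V_1\to V_2$. It satisfies $\det k=\deg\phi$. If some $\phi$ exists, we are in one of the following two cases, and we define a multiplicity in each.

\smallskip
\emph{Supersingular case: $L_1$ and $L_2$ are quadratic over $\Q_p$.} Put $\kappa_i=1+1/p$ if $L_i$ is unramified, and $\kappa_i=2$ otherwise. For $\xi=\phi$ or $\xi=k$ put $s(\xi)=\frac12\tr(\sqrt{d_1}\circ\xi^{-1}\circ\sqrt{d_2}\circ\xi)$. If $L_1=L_2=L$, write $\xi=\xi_++\xi_-$ with $\xi_+$ linear and $\xi_-$ antilinear over $L$. Then $\phi_+$ lifts to the formal groups of $E_1$ and $E_2$ (see Subsection \ref{ss}), so it too is a map $V_1\to V_2$. Define
\begin{gather*}
\Lambda(\phi,k)=\begin{cases}\frac12\bigl(s(\phi)-s(k)\bigr)&\text{if }L_1\ne L_2,\\[2pt] d_1\det(\phi_+-k_+)/\det k&\text{if }L_1=L_2,\end{cases}\\
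\mult(\phi)=\frac{p}{(p-1)\kappa_1\kappa_2}\int_{K(\phi)}\frac{dk}{|\Lambda(\phi,k)|}.
\end{gather*}
Here $dk$ gives mass $p^{-3n}$ to each coset of $K_n=\ker(\SL_2(\Z_p)\to\SL_2(\Z/p^n))$, $n\geq1$.

\smallskip
\emph{Ordinary case: $\Q(\tau_1)=\Q(\tau_2)$ and $p$ splits in this field.} Then $\phi$ lifts to a quasi-isogeny $E_1\to E_2$, which induces $\phi_p:V_1\to V_2$. With $Q=(1,-\bar\tau_1)\in V_1$ and $U_a(P)=P+a\det(P,Q)Q$, define
\[
\mult(\phi)=\frac{p}{p-1}\int_{\{a\in\Q_p:\ \phi_p\circ U_a\in K(\phi)\}}\frac{da}{|a|}.
\]

For $\Gamma$-inequivalent CM points we now put
\[
G_\Gamma(\tau_1,\tau_2)=\frac12\sum_{\phi:\tE_1\to\tE_2}\mult(\phi),
\]
and we put $G_\Gamma=0$ if either argument is a cusp. We shall see that only finitely many $\phi$ contribute, and that each integral is a finite sum. For $\Gamma\subset\PSL_2(\Z)$ only isomorphisms contribute.

The formula has a second term, which lives on $\PP^1(\Q_p)$. To a CM point $\tau$ we attach the probability measure
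\[
d\mu_\tau(t)=\mathrm{const}\cdot\frac{dt}{|t-\tau|^2}\quad\text{if }\tau\notin\Q_p,\qquad \mu_\tau=\text{the Dirac mass at }\bar\tau\quad\text{if }\tau\in\Q_p.
\]
For a cusp $t\in\PP^1(\Q)$, let $\mu_t$ be the Dirac mass at $t$. In all cases $\mu_{gx}=g_*\mu_x$ for $g\in\PGL_2^+(\Q)$. Let $\lambda_x$ be the average of $\mu_x$ over the closure of $\Gamma$ in $\PGL_2(\Q_p)$, which is a compact group. Extend $x\mapsto\lambda_x$ linearly to divisors. Finally put
\[
\EE(\lambda,\lambda')=\iint v(t\wedge t')\,d\lambda(t)\,d\lambda'(t'),
\]
where $(a:c)\wedge(a':c')=ac'-a'c$ for primitive vectors of $\Z_p^2$. Our first main result is the following.

\begin{Theorem}\label{main}
Let $\Gamma$ be a congruence group of genus zero, with Hauptmodul $\pi=q^{-1/h}+\cdots$. For any two $\Gamma$-inequivalent CM points $\tau_1,\tau_2$, any prime $p$ and any $v$ above $p$,
\begin{equation}\label{mainf}
v\bigl(\pi(\tau_1)-\pi(\tau_2)\bigr)=G_\Gamma(\tau_1,\tau_2)+\frac{12}{\ind\Gamma}\,\EE(\lambda_{\tau_1}-\lambda_\infty,\ \lambda_{\tau_2}-\lambda_\infty).
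\end{equation}
\end{Theorem}

No Fourier coefficient of $\pi$ appears on the right. The second term vanishes when $\Gamma\supset\Gamma(N)$ with $p\nmid N$, because the closure of $\Gamma$ is then transitive on $\PP^1(\Q_p)$. For $\Gamma=\Gamma_0(N)$, the theorem factors separately each of the differences which occur in Ye's sum.

In the examples, $\varsigma_t$ is the uniform probability measure on the residue class $t\in\PP^1(\F_p)$. One has $\EE(\varsigma_t,\varsigma_t)=p/(p-1)$, and $\EE(\varsigma_t,\varsigma_{t'})=0$ for $t\ne t'$.

\begin{Example}
Take $\Gamma_0(3)$, $p=3$, and the four pairs of points of discriminants $-8$ and $-11$ in \cite[Example 1.14]{Ye}. The reductions are ordinary and not isogenous, so $G_\Gamma=0$. Since $\bar\tau_i\in\Z_3$, we have $\lambda_{\tau_i}-\lambda_\infty=\frac13(\varsigma_0+\varsigma_1+\varsigma_2)-\varsigma_\infty$. Each difference therefore has valuation $\frac{12}4\cdot2=6$. This accounts for the factor $3^{24}$ in Ye's product $2^63^{24}7^2$.
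\end{Example}

\begin{Example}
Take $\pi=j$, $\tau_1=\sqrt{-1}$, $\tau_2=\sqrt{-2}$ and $p=2$, which ramifies in both fields. The reductions are isomorphic, with the Hurwitz order as endomorphism ring. One finds $s(\phi)=0$ for $8$ isomorphisms and $s(\phi)=\pm4$ for the other $16$. The number $s(k)/2$ is odd on two thirds of $\SL_2(\Z_2)$, and is $4$ modulo $8$ on the rest. So $\mult(\phi)$ is $3/4$ or $1/2$ respectively, and \eqref{mainf} gives $\frac12(6+8)=7$. Indeed $1728-8000=-2^77^2$.
\end{Example}

\begin{Example}
The reciprocal $\pi$ of the Rogers--Ramanujan continued fraction is a Hauptmodul for $\Gamma(5)$, of index $60$. Let $p=5$ be inert in both fields and prime to both conductors, and suppose that $v(\tau_1-\tau_2)=0$. There are six isomorphisms $\phi$, each with $K(\phi)=\pm K_1$. Since $\det k_+\not\equiv1\equiv\det\phi_+\pmod5$, the number $\Lambda(\phi,k)$ is a unit and $\mult(\phi)=1/72$. The second term is $5/24$. Hence $v(\pi(\tau_1)-\pi(\tau_2))=1/4$.
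\end{Example}

Our second main result removes the genus zero hypothesis. Let $X_\Gamma$ be the compact modular curve of $\Gamma$. Let $\langle A,B\rangle_v$ be N\'eron's local height pairing of disjoint divisors of degree zero on $X_\Gamma$, normalized by $\langle A,\dv f\rangle_v=v(f(A))$.

\begin{Theorem}\label{neron}
Let $\Gamma$ be any congruence group. Let $A=\sum a_i[x_i]$ and $B=\sum b_j[y_j]$ be divisors of degree zero on $X_\Gamma$, with disjoint supports consisting of CM points and cusps. Then for every $p$ and $v$,
\[
\langle A,B\rangle_v=\sum_{i,j}a_ib_j\,G_\Gamma(x_i,y_j)+\frac{12}{\ind\Gamma}\,\EE(\lambda_A,\lambda_B).
\]
\end{Theorem}

Earlier computations of this kind concern Heegner points on $X_0(N)$ \cite[Chapter III]{GZ2} and intersections of CM points on non-split Cartan curves \cite{LSV}.

\begin{Remark}
For $\Gamma_0(N)$, the sum defining $G_\Gamma$ runs over vectors of norm one, as does the divisor of Ye's Borcherds lift. Thus \eqref{mainf} is a counterpart of that lift at the finite places. We neither use nor claim that $\pi(z_1)-\pi(z_2)$ is a Borcherds lift for general $\Gamma$. For $\Gamma_1(N)$, the lifts constructed in \cite{Ye1} contain additional factors. Note also that \eqref{mainf} determines the ideal generated by the difference, and so determines the difference only up to a unit.
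\end{Remark}

\begin{Remark}
The closest local result is Q.~Li's intersection formula for CM cycles in the Lubin--Tate tower \cite{Li}. It is an integral over the level subgroup, and in height two its integrand has the form of our $|s(\phi)-s(k)|^{-1}$. Li's cycles are whole orbits of the inertia group. We borrow his idea of computing at a very high level, where the formal group becomes constant. We also use the universal cover and its determinant, which come from \cite{SW,We}. The new step is to find a function on the tower whose zeros accumulate at a single CM point (Lemma \ref{cluster}).
\end{Remark}

The paper has two parts. In the first, Section \ref{review} recalls the integral models, Section \ref{prelim} studies the Weil pairing on the universal cover, and Section \ref{jensec} proves a Jensen formula for the value of an arbitrary modular function at a supersingular CM point. In the second, Section \ref{comp} computes the local multiplicities, and Section \ref{proofs} computes the second term and proves Theorems \ref{main} and \ref{neron}.

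\part{A $p$-adic Jensen Formula}

\section{Review of Integral Models}\label{review}

Let $W=W(\F)$. Let $\Omega\subset\C_p$ be the algebraic closure of $W[1/p]$, and let $\OO$ be its ring of integers. Points and rational functions on modular curves are taken over $\Omega$. Fix $N=p^mM$ with $m\ge1$, $M\ge3$ and $p\nmid M$.

\subsection{The special fiber}
Write $e_n$ for the Weil pairing on $p^n$-torsion. Over any base it is alternating, and dual isogenies are adjoint for it \cite[\S2.8]{KM}. The root of unity $\zeta_n=e_n(\tau/p^n,1/p^n)$ does not depend on $\tau$. For $n\ge1$, the Katz--Mazur model of $X(p^nM)$ over $W[\zeta_n]$ classifies, away from the cusps, elliptic curves with a symplectic level $M$ structure and a Drinfeld basis $(P_1,P_2)$ of the $p^n$-torsion such that $e_n(P_1,P_2)=\zeta_n$. At $\tau\in\HH$ the basis is $(\tau/p^n,1/p^n)$.

We use the following facts \cite[10.9.1, 12.6.2, 13.7.6]{KM}. The special fiber is reduced. Its irreducible components are smooth and are indexed by $t=(a:c)\in\PP^1(\Z/p^n)$. On the component $t$ one has $cP_1-aP_2=0$, and the cusp $a/c$ reduces to this component. All components pass through every supersingular point, and the model is smooth elsewhere. The residue disc of a cusp has coordinate $q^{1/p^nM}$.

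For a rational function $f\ne0$, let $v_t(f)$ be its valuation along the component $t$, normalized to extend $v$. This is a locally constant function of $t\in\PP^1(\Q_p)$, and it does not change when $n$ is increased. Suppose that $Z$ is a coordinate on the residue disc of a smooth point of the component $t$. By Weierstrass preparation,
\begin{equation}\label{weier}
f=\mathrm{constant}\cdot\mathrm{unit}\cdot\prod_{y\text{ in the disc}}(Z-Z(y))^{\ord_yf},\qquad v(\mathrm{constant})=v_t(f).
\end{equation}

\subsection{Supersingular points}
Fix a supersingular curve $\tE/\F$ with level $M$ structure, and let $H$ be its formal group. Let $R_0$ be its deformation ring. Let $(R_n,\mm_n)$ be the completed local ring of the model of level $p^nM$ at the unique point above it. Choose a parameter $X$ on the formal group $\mathcal G$ of the universal curve, and let $u$ be the coefficient of $T^p$ in $[p](T)$. Then $R_0=W[[u]]$ \cite[12.4.3]{KM}. For $n\geq1$, the ring $R_n$ is regular of dimension two, with parameters $X_1=X(P_1)$ and $X_2=X(P_2)$ \cite[\S\S5.3--5.4]{KM}. The branch $t=(a:c)$ of the special fiber is cut out by $X(cP_1-aP_2)$, so
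\begin{equation}\label{zeta}
\zeta_n-1=\mathrm{unit}\cdot\prod_{(a:c)\in\PP^1(\Z/p^n)}X(cP_1-aP_2)\quad\text{in }R_n.
\end{equation}
We also have
\begin{equation}\label{deep}
u\in\mm_1^2,\qquad p,u\in\mm_n^{p^{2n-2}}.
\end{equation}
Indeed, over $R_1$ the series $[p](T)$ is a unit times a product of $p^2$ factors $T-X(P)$ with $X(P)\in\mm_1$. Hence $u\in\mm_1^{p^2-p}$. Since $[p](T)\in(p,u)T+(T^{p^2})$, we have $\mm_jR_{j+1}\subset\mm_j\mm_{j+1}+\mm_{j+1}^{p^2}$. Nakayama's lemma gives $\mm_j\subset\mm_{j+1}^{p^2}$, and \eqref{deep} follows.

Let $\UU_n$ be the set of points of $X(p^nM)$ which reduce to our supersingular point. These are the local $W[\zeta_n]$-homomorphisms $R_n\to\OO$. Put $\UU_\infty=\varprojlim\UU_n$. The fibers of $\UU_\infty\to\UU_m$ are $K_m$-torsors, and so carry the measure $dk$.

\section{Preliminary Results}\label{prelim}

Let $D=\End(\tE)\otimes\Q_p$ be the quaternion division algebra, with reduced norm $\Nm$. For $\beta\in D\setminus\Q_p$ put
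\[
I(\beta)=\int_{\Q_p}\frac{dt}{|\Nm(\beta-t)|}.
\]
Then $I(a+b\beta)=I(\beta)/|b|$ for $a\in\Q_p$ and $b\in\Q_p^\times$. If $\beta$ generates the ring of integers of $\Q_p(\beta)$, a geometric series shows that $I(\beta)$ is $1+1/p$ or $2$, according as this field is unramified or ramified.

We shall pass from sums to integrals as follows. Let $\psi$ be locally constant on $\Q_p^2\setminus\{0\}$, with $\psi(ba,bc)=|b|^{-2}\psi(a,c)$. Using primitive representatives, we have for large $n$
\begin{equation}\label{riemann}
\sum_{(a:c)\in\PP^1(\Z/p^n)}\psi(a,c)=p^n\int_{\Q_p}\psi(t,1)\,dt.
\end{equation}

\begin{Lemma}\label{finite}
Let $A$ be an $\F$-algebra, and let $P_1,P_2\in H(A)$ be such that the ideal $(X(P_1),X(P_2))^{p^{2n-2}}$ is zero. Then $p^nP_1=p^nP_2=0$ and
\[
e_n(P_1,P_2)-1=\mathrm{unit}\cdot\prod_{(a:c)\in\PP^1(\Z/p^n)}X(cP_1-aP_2).
\]
\end{Lemma}

\begin{proof}
By \eqref{deep} and regularity, $R_n/\mm_n^{p^{2n-2}}=\F[X_1,X_2]/(X_1,X_2)^{p^{2n-2}}$, and the universal curve is constant over this ring. So $(P_1,P_2)$ is a specialization of the universal Drinfeld basis. Now apply \eqref{zeta}.
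\end{proof}

For $0<r\le1$, let $\OO_r=\OO/\{v\ge r\}$, which is an $\F$-algebra. The \emph{universal cover} of $H$ is
\[
\B=\{w=(w_n)_{n\ge0}:\ w_n\in H(\OO_r),\ pw_{n+1}=w_n\}=T_p\bigl(H(\OO_r)\bigr)\otimes\Q.
\]
It does not depend on $r$, because $H(\OO_1)\to H(\OO_r)$ is surjective with kernel killed by a power of $p$. An endomorphism $\gamma\neq0$ of $H$ is a power series of order $|\Nm\gamma|^{-1}$. Hence
\[
\nu(w)=p^{2n}v(X(w_n))\quad\text{for any $n$ with }w_n\ne0
\]
is well defined for $w\neq0$. With $\nu(0)=\infty$, we have
\[
\nu(\gamma w)=\nu(w)/|\Nm\gamma|\quad(\gamma\in D^\times),\qquad\nu(w+w')\ge\min(\nu(w),\nu(w')).
\]
Thus $\nu^{-1/2}$ is a norm on the $\Q_p$-vector space $\B$. On the universal cover of $\widehat{\mathbb G}_m$, written additively, we similarly put $\nu_1(z)=p^nv(z_n-1)$ for large $n$.

The pairings $e_n$ define an alternating $\Q_p$-bilinear map $\delta$ from $\B\times\B$ to the universal cover of $\widehat{\mathbb G}_m$. It satisfies $\delta(\gamma w,w')=\delta(w,\bar\gamma w')$ for $\gamma\in D$. A lift $E/\OO$ of $\tE$ is constant over $\OO_r$ as soon as $r\le v(u(E))$. Reduction of torsion points therefore gives a map $T_pE\otimes\Q\to\B$. It is injective, since points of large order have small valuation. It respects Weil pairings and, by rigidity, homomorphisms.

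\begin{Lemma}\label{moore}
If $w,w'\in\B$ are linearly independent over $\Q_p$, then
\[
\nu_1(\delta(w,w'))=\int_{\Q_p}\nu(w-tw')\,dt.
\]
In particular, $\nu_1(\delta(\beta w,w))=I(\beta)\nu(w)$ for $\beta\in D\setminus\Q_p$.
\end{Lemma}

\begin{proof}
Multiplying $w$ and $w'$ by $p$ multiplies both sides by $p^2$. So we may assume that $\nu(w),\nu(w')\ge p^2$. Then Lemma \ref{finite} applies to $w_n,w'_n\in H(\OO_1)$. For large $n$, the valuations of the factors on its right side add up to
\[
p^{-2n}\sum_{(a:c)}\nu(cw-aw')=p^{-n}\int_{\Q_p}\nu(w-tw')\,dt<1,
\]
by \eqref{riemann}. This is therefore the valuation of $e_n(w_n,w_n')-1$.
\end{proof}

Now let $\tE=\tE_\tau$, where $\tau$ is a CM point of field discriminant $d$ and $L=\Q_p(\tau)$ is quadratic. Then $L\subset D$. Put
\[
\omega=\tfrac12(d+\sqrt d),\qquad\kappa=I(\omega),\qquad h(z)=\delta(\omega z,z)\quad(z\in\B).
\]
Every $\Q_p$-linear map $y:L\to\B$ is uniquely of the form $y(a)=ay_++\bar ay_-$ with $y_\pm\in\B$. Since $\delta(\bar\omega y_-,y_+)=-\delta(\omega y_+,y_-)$, expansion gives
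\begin{equation}\label{herm}
\delta(y(\omega),y(1))=h(y_+)-h(y_-).
\end{equation}

We regard a point $y\in\UU_\infty$ as the linear map $L\to\B$ which sends $\tau$ and $1$ to the two basis vectors of its Tate module. The CM point $\tau$ itself gives $x\in\UU_\infty$, with $x(a)=aw$ and $w=x(1)$. All these bases have Weil pairing $(\zeta_n)$, and $\nu_1((\zeta_n))=p/(p-1)$. Hence
\begin{equation}\label{conic}
h(y_+)-h(y_-)=h(w)\quad(y\in\UU_\infty),\qquad I(\tau)\nu(w)=\frac p{p-1}.
\end{equation}

\begin{Lemma}\label{average}
Let $d\varepsilon$ be the Haar probability measure on the norm one group $L^1$. For $z\in\B\setminus L^1w$,
\[
\nu_1(h(z)-h(w))=\kappa\int_{L^1}\nu(z-\varepsilon w)\,d\varepsilon.
\]
\end{Lemma}

\begin{proof}
The map $a\mapsto az-\bar aw$ is injective. By \eqref{herm} and Lemma \ref{moore}, the left side equals
\[
\int_{\Q_p}\nu\Bigl(z-\frac{\bar\omega-t}{\omega-t}\,w\Bigr)\frac{dt}{|\Nm(\omega-t)|}.
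\]
The measure $dt/|\Nm(\omega-t)|$ on $\PP^1(\Q_p)=L^\times/\Q_p^\times$ is invariant under $L^\times$ and has mass $\kappa$. The map $a\mapsto\bar a/a$ is an isomorphism from this group onto $L^1$.
\end{proof}

\section{The Jensen Formula and Its Proof}\label{jensec}

We keep the notation $\tau,L,d,\kappa,x,w$. In the next theorem the zeros and poles of $f$ are arbitrary.

\begin{Theorem}\label{jensen}
Let $f$ be a rational function on $X(N)$ with neither a zero nor a pole at $\tau$. Then
\[
v(f(\tau))=\int v_t(f)\,d\mu_\tau(t)+\frac{p}{(p-1)\kappa^2|d|}\sum_{z\in\UU_m\setminus\{\tau\}}\ord_z(f)\int_{y\mapsto z}\frac{\nu(y_+-w)}{\nu(w)}\,dk.
\]
The last integral is over the fiber of $\UU_\infty$ above $z$. Its integrand is finite and locally constant.
\end{Theorem}

By \eqref{conic}, the single equation $y_+=w$ forces $y_-=0$, and so $y=x$. We need a version of this at finite level. Choose an integer $b\geq1$ with $\alpha=b\tau\in\End(E_\tau)$, and put $\theta=\alpha-\bar\alpha$. For $y\in\UU_n$ let
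\[
r=r(y)=\min\bigl(1,v(u(x)),v(u(y))\bigr).
\]
Over $\OO_r$, the level $p^n$ bases of $x$ and $y$ are points of $H$. For either basis put
\[
P_+=bP_1-\bar\alpha P_2,\qquad P_-=bP_1-\alpha P_2.
\]
Then $P_-(x)=0$, and
\begin{equation}\label{invert}
\theta P_2=P_+-P_-,\qquad b\theta P_1=\alpha P_+-\bar\alpha P_-.
\end{equation}
For $y\in\UU_\infty$, the point $P_+(y)-P_+(x)$ is the $n$-th component of $\theta(y_+-w)$.

\begin{Lemma}\label{cluster}
For every $C>0$ there is an $n_0$ with the following property. If $n\ge n_0$, $y\in\UU_n$ and $P_+(y)=P_+(x)$ in $H(\OO_{r(y)})$, then $v(g(x)-g(y))\ge C$ for all $g\in R_m$.
\end{Lemma}

\begin{proof}
For $0\le j\le n$ put $r_j=\min_{g\in R_j}v(g(x)-g(y))$. Then $r_0=v(u(x)-u(y))$ and $r_0\ge r_1\ge\cdots$. For $j\ge1$ the minimum is attained at $X_1$ or $X_2$, because $R_j$ is a quotient of $W[[X_1,X_2]]$.

\emph{Step 1.} The function $h_n(P)=e_n(\alpha P,P)$ on $H[p^n]$ is an element of $\F[T]/(T^{p^{2n}})$. Apply Lemma \ref{finite} over $\F[T]/(T^{p^{2n-2}})$. For large $n$, it shows that $h_n-1$ has order
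\[
\sum_{(a:c)}|\Nm(c\alpha-a)|^{-1}=p^nI(\alpha).
\]
By \eqref{invert} and the computation which gave \eqref{herm},
\[
e_n(P_1,P_2)^{b\Nm\theta}=h_n(P_+)\,h_n(P_-)^{-1}.
\]
The left side and $P_+$ are the same for $x$ and $y$. Hence $h_n(P_-(y))=1$, that is, $X(P_-(y))^{p^nI(\alpha)}=0$ in $\OO_r$. So $p^iP_-(y)=0$ once $p^{2i}\ge p^nI(\alpha)$. By \eqref{invert}, the bases of $x$ and $y$ agree over $\OO_r$ after multiplication by $p^ib\Nm\theta$. Thus
\[
r_{n'}\ge r\quad\text{for an integer }n'=n/2+O(1)\text{ independent of }y.
\]
We take $n$ so large that $n'\geq m$.

\emph{Step 2.} For $g,g'\in\mm_1$ we have
\[
(gg')(x)-(gg')(y)=g(x)\bigl(g'(x)-g'(y)\bigr)+g'(y)\bigl(g(x)-g(y)\bigr).
\]
Since $u\in\mm_1^2$, it follows that $r_0>r_1$ or $r_0=\infty$. In particular $r_0>r$. This forces $r=\min(1,v(u(x)))$, since otherwise $r=v(u(y))=r_0$. So $r$ is independent of $y$.

\emph{Step 3.} Modulo $\{v\ge r_0\}$, the points $x$ and $y$ define the same group law, and $[p](T)\in(pT,T^2)$. Apply $[p]$ to the differences of the basis vectors of level $p^j$. For $j\ge2$ this gives
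\[
r_{j-1}\ge\min\bigl(r_0,\ r_j+\min(1,r_j)\bigr).
\]
By Step 2, either $r_{j-1}<r_0$ or $r_0=\infty$. Hence $r_{j-1}\ge r_j+\min(1,r_j)$. It follows that $r_m\ge(n'-m+1)r$, which tends to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jensen}]
Lift the power series of $\bar\alpha\in\End(H)$ to any $A(T)\in TW[[T]]$. Put
\[
\Phi_n=[b](X_1)-_{\mathcal G}A(X_2)\in R_n,\qquad F_n=\Phi_n-\Phi_n(x).
\]
For large $n$ the function $F_n$ has the following three properties.

(a) \emph{At every zero $y\in\UU_n$ of $F_n$ we have $v(f(y))=v(f(\tau))$.} In $\OO_{r(y)}$, the value $F_n(y)$ is a unit times $X(P_+(y)-P_+(x))$. So Lemma \ref{cluster} applies to the zeros of $F_n$. It remains to write $f$ as a quotient of two elements of $R_m\otimes_{W[\zeta_m]}\OO$ which do not vanish at $x$.

(b) \emph{If $y\in\UU_\infty$ lies above a zero or pole $z$ of $f$, then}
\[
v(F_n(y))=p^{-2n}|\Nm\theta|^{-1}\nu(y_+-w).
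\]
Indeed, $y_+=w$ would give $z=\tau$ by Lemma \ref{cluster}. So $\nu(y_+-w)$ is finite and locally constant on the compact fiber above any $z\neq\tau$, and hence bounded there. For large $n$, the $n$-th component of $\theta(y_+-w)$ is therefore nonzero on the whole fiber. The formula now follows from the definition of $\nu$.

(c) \emph{The restriction of $F_n$ to the branch $t=(a:c)$ has order $o_t=|b|^{-2}|\Nm(a-c\tau)|^{-1}$.} On this branch $(P_1,P_2)=(aP,cP)$, where $T=X(P)$ is a uniformizer. By \eqref{deep}, the group law is that of $H$ modulo $T^{p^{2n-2}}$. To this precision $F_n$ equals $X((ba-c\bar\alpha)P)$, whose order $o_t$ is bounded independently of $n$ and $t$.

Let $\OO'\subset\OO$ be a finite extension of $W[\zeta_n]$ over which $f$, $F_n$ and their zeros and poles are defined. The ring $R'=R_n\otimes_{W[\zeta_n]}\OO'$ is Cohen--Macaulay of dimension two. Its generic fiber is regular and its special fiber is reduced, so it is normal. For $f_1\in R'$ with no component in common with $F_n$, the length of $R'/(f_1,F_n)$ can be computed along the divisor of either function \cite[Appendix A.2]{Fu}. Dividing by the ramification index of $\OO'$ over $W$, we get
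\begin{equation}\label{recip}
\sum_{y\in\UU_n}\ord_y(F_n)\,v(f_1(y))=\sum_to_t\,v_t(f_1)+\sum_{y\in\UU_n}\ord_y(f_1)\,v(F_n(y)).
\end{equation}
By (a) and (c), $f$ is a unit at the generic points of $\dv F_n$. So $f$ is a quotient of two such $f_1$, and \eqref{recip} holds for $f$.

Taking $f_1=p$ shows that $F_n$ has $\sum_to_t=p^n|b|^{-2}I(\tau)$ zeros. Now take $f_1=f$ and divide \eqref{recip} by this number. The left side becomes $v(f(\tau))$, by (a). The first sum on the right becomes $\int v_t(f)\,d\mu_\tau$, by (c) and \eqref{riemann}. The covering $\UU_n\to\UU_m$ is unramified with group $K_m/K_n$. So by (b) the last sum becomes
\[
\frac{p^{3n}\,p^{-2n}\,|\Nm\theta|^{-1}}{p^n|b|^{-2}I(\tau)}\sum_z\ord_z(f)\int_{y\mapsto z}\nu(y_+-w)\,dk.
\]
Finally, $|b|^{-2}|\Nm\theta|\,I(\tau)^2=\kappa^2|d|$, and $I(\tau)=p/((p-1)\nu(w))$ by \eqref{conic}. This gives the stated constant.
\end{proof}

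\part{Formulas for Individual CM Values}

\section{Computations of the Local Multiplicities}\label{comp}

Write $G_N$ for $G_\Gamma$ when $\Gamma$ is the image of $\Gamma(N)$. In that case $K(\phi)$ is empty unless $\deg\phi=1$, every $\phi_\ell$ is integral, and one of $\pm\phi$ respects the level $M$ structures. If $\phi$ respects them, then $K(\pm\phi)=\pm K_m$. So $G_N$ is the sum of $\mult(\phi)$ over such $\phi$, which we call \emph{normalized}. Since $M\ge3$, at most one isomorphism is normalized. The aim of this section is the following result.

\begin{Proposition}\label{local}
Let $\tau_1$ be a CM point, and let $f$ be a rational function on $X(N)$ with neither a zero nor a pole at $\tau_1$. Suppose that all zeros and poles of $f$ with the same reduction as $\tau_1$ are CM points. Then
\[
v(f(\tau_1))=\int v_t(f)\,d\mu_{\tau_1}(t)+\sum_{\tau_2}\ord_{\tau_2}(f)\,G_N(\tau_1,\tau_2),
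\]
where $\tau_2$ runs over the CM points in the divisor of $f$.
\end{Proposition}

\subsection{The supersingular case}\label{ss}
We apply Theorem \ref{jensen} with $\tau=\tau_1$. A normalized $\phi$ is an isomorphism, because elements of norm one in $D$ are integral. So $\tau_2\in\UU_m$ if and only if a normalized $\phi$ exists. The points of $\UU_\infty$ above $\tau_2$ are then the maps $y=\phi^{-1}\circ k$ with $k\in K_m$. Here $V_1=L_1$, and $V_2$ is embedded in the universal cover attached to $\tE_2$. Proposition \ref{local} thus follows from the next lemma.

\begin{Lemma}\label{kernel}
For $y=\phi^{-1}\circ k$ as above,
\[
\frac{\nu(y_+-w)}{\nu(w)}=\frac{\kappa_1|d_1|}{\kappa_2\,|\Lambda(\phi,k)|}.
\]
\end{Lemma}

\begin{proof}
\emph{Case 1: $L_1=L_2=L$.} The formal group of each $E_i$ is isogenous to a formal $\OO_L$-module of height one, and any two such modules are isomorphic over $\OO$ \cite{LT,Gr}. So the $L$-linear quasi-homomorphisms between the two formal groups form an $L$-line. This line maps isomorphically onto $\Hom_L(V_1,V_2)$, and also onto the $L$-linear part of $\Hom(\tE_1,\tE_2)\otimes\Q_p$. By the Weil pairing, determinants correspond to degrees. This is the lifting of $\phi_+$ used in the introduction.

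Use a nonzero element of this line to identify the two formal groups up to isogeny. This does not change $\Lambda(\phi,k)$. Now $\phi=\phi_++\phi_-\in D$ with $\phi_+\in L$, and $k(a)=k_+a+k_-\bar a$ with $k_\pm\in L$. Moreover
\[
e:=\Nm\phi_++\Nm\phi_-=\Nm k_+-\Nm k_-=\det k.
\]
From $y(a)=e^{-1}(\bar\phi_+-\phi_-)(k_+a+k_-\bar a)w$ we get
\[
y_+-w=e^{-1}(\bar\phi_+k_+-e-\phi_-k_-)\,w.
\]
The element in parentheses has reduced norm
\[
\Nm(\bar\phi_+k_+-e)+(e-\Nm\phi_+)(\Nm k_+-e)=e\Nm(\phi_+-k_+).
\]
Hence $\nu(y_+-w)/\nu(w)=|e|/|\Nm(\phi_+-k_+)|$, as required.

\smallskip
\emph{Case 2: $L_1\ne L_2$.} Embed $L_2$ in $D$ by means of $\phi$. Put $w'=y(1)$ and $\sigma=k(\omega)/k(1)=a+b\sqrt{d_2}\in L_2$, where $b\ne0$. Then $y(\omega)=\sigma w'$, so
\begin{equation}\label{ypm}
\sqrt{d_1}\,y_+=(\sigma-\bar\omega)w',\qquad\sqrt{d_1}\,y_-=(\omega-\sigma)w'.
\end{equation}
Both vectors are nonzero, since $\sigma$ and $\omega$ generate non-isomorphic fields. We first compute $\nu(y_-)$. In $D$ we have
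\[
\Nm(\sigma-\omega)=(a-d_1/2)^2-b^2d_2-d_1/4+b\,s(\phi).
\]
The same formula, with $s(k)$ in place of $s(\phi)$, gives the determinant of $k^{-1}\sigma k-\omega$ on $V_1$. That determinant is zero, because the operator kills $1$. Hence $\Nm(\sigma-\omega)=2b\Lambda(\phi,k)$. Next, $\delta(\sigma w',w')=h(w)$, and Lemma \ref{moore} gives $\kappa_2\nu(w')/|2b|=\kappa_1\nu(w)$. By \eqref{ypm},
\[
\frac{\nu(y_-)}{\nu(w)}=\frac{\kappa_1|d_1|}{\kappa_2\,|\Lambda(\phi,k)|}.
\]

It remains to show that $\nu(y_+-w)=\nu(y_-)$. By \eqref{conic}, $h(y_+)-h(w)=h(y_-)\ne0$. So $y_+\notin L_1^1w$, and Lemma \ref{average} gives
\[
\nu(y_-)=\int_{L_1^1}\nu(y_+-\varepsilon w)\,d\varepsilon.
\]
We claim that the integrand is constant.

Put $\rho=1$ if $L_1$ is unramified, and $\rho=p^{v(d_1)-1}$ otherwise. Every $\varepsilon\in L_1^1$ is $\bar c/c$ for some $c\in\OO_{L_1}\setminus p\OO_{L_1}$, and $c-\bar c\in\sqrt{d_1}\,\Z_p$. Hence $\nu((\varepsilon-\varepsilon')w)\ge\rho\nu(w)$ for all $\varepsilon,\varepsilon'\in L_1^1$.

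Suppose that $\nu(y_+-\varepsilon_0w)>\nu(y_+-\varepsilon_1w)$ for some $\varepsilon_0,\varepsilon_1$. The right side then equals $\nu((\varepsilon_0-\varepsilon_1)w)$, so $\nu(y_+-\varepsilon_0w)>\rho\nu(w)$. It follows that $\nu(y_+)=\nu(w)$, that the integrand is everywhere at least $\rho\nu(w)$, and that the integral exceeds $\rho\nu(w)$.

By \eqref{ypm}, $y_+=\gamma w'$ with $\gamma\in D^\times$. Put $\beta=\gamma\sigma\gamma^{-1}/\Nm\gamma$. Then $\Q_p(\beta)\cong L_2$ and $h(w)=\delta(\beta y_+,y_+)$. Thus $h(y_+)-h(w)=\delta((\omega-\beta)y_+,y_+)$, and Lemmas \ref{moore} and \ref{average} give
\[
I(\eta)>\rho\kappa_1,\qquad\text{where }\eta=\beta-\omega.
\]
We show that this forces $\Q_p(\beta)\cong L_1$, which is a contradiction. After adding an element of $\Q_p$ to $\beta$, we have $\eta=p^j\eta_0$, where $\eta_0$ generates the ring of integers of $\Q_p(\eta)$ and is a uniformizer if that field is ramified. So $I(\eta)$ is $(1+1/p)p^j$ or $2p^j$, respectively.

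If $L_1$ is unramified, the inequality puts $\eta$ in the maximal ideal of $\OO_D$. Then $\beta$ generates the residue field $\F_{p^2}$, so $\Q_p(\beta)\cong L_1$.

If $L_1$ is ramified, the inequality gives $j\ge v(d_1)$. So $\eta=d_1\eta'$ with $\eta'\in\OO_D$, and
\[
(\beta-\bar\beta)^2/d_1=1+2\tr(\sqrt{d_1}\,\eta')+d_1\bigl((\tr\eta')^2-4\Nm\eta'\bigr).
\]
For odd $p$ this is $1$ modulo $p$. For $p=2$ we have $\sqrt{d_1}/2\equiv d_1/4$ modulo the maximal ideal. The right side is then congruent to $1+d_1(\tr\eta'+(\tr\eta')^2)\equiv1$ modulo $8$. In both cases it is a square in $\Q_p$, so $\Q_p(\beta)\cong L_1$. This proves the claim and the lemma.
\end{proof}

\subsection{The ordinary case}
Now let $p$ split in $\Q(\tau_1)$. Then $V_1=V_1^0\oplus V_1^{\mathrm{et}}$ is the sum of two eigenlines for $\Q(\tau_1)$, where $V_1^0$ comes from the formal group. The field acts on $V_1^0$ as it does on the Lie algebra, so $V_1^0$ is spanned by $(1,-\bar\tau_1)$. Thus $\tau_1$ reduces to the component $t=\bar\tau_1$. By \eqref{weier}, it suffices to prove the following for CM points $\tau_2\ne\tau_1$ of $X(N)$: the number $G_N(\tau_1,\tau_2)$ equals $v(Z(\tau_1)-Z(\tau_2))$ if the two points have the same reduction, and is zero otherwise.

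Rescaling $Q$ does not change $\mult(\phi)$. So we take $Q$ to be a generator of $V_1^0\cap T_pE_1$, and choose $P\in T_pE_1$ with $\det(P,Q)=1$. The reduction $\widetilde P=(\widetilde P_j)$ generates $T_p(\tE_1(\F))$.

We recall the Serre--Tate theorem \cite[\S2]{Ka}. Pairing with $\widetilde P$ identifies the formal group of every deformation $E$ of $\tE_1$ with $\widehat{\mathbb G}_m$. If $P_j^\sharp$ denotes any lift of $\widetilde P_j$ over the base ring of $E$, then $E\mapsto\lim_jp^jP_j^\sharp$ is an isomorphism from the deformation space onto $\widehat{\mathbb G}_m$. A deformation of the level structure is determined by the point $S\in E[p^m]$ which lifts $\widetilde P_m$, because the Weil pairing is fixed. Put
\[
Z(E,S)=S-\lim_jp^jP^\sharp_{m+j}\in\widehat{\mathbb G}_m.
\]
Then $Z^{-p^m}$ is the Serre--Tate parameter of $E$, and $S$ is recovered from $E$ and $Z$. So $Z-1$ is a coordinate on the residue disc.

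Write $P=P^0+P^{\mathrm{et}}$. The torsion points coming from $V_1^{\mathrm{et}}$ are all defined over one finite extension of $W$, so they can serve as the lifts. It follows that $Z(\tau_1)$ is the image of $\det(P,P^0)$ under the isomorphism $\Q_p/p^m\Z_p\cong\mu_{p^\infty}$ given by $(\zeta_n)$, up to a universal sign.

If $\tE_2$ is isogenous to $\tE_1$, then $\Q(\tau_2)=\Q(\tau_1)$. Every quasi-isogeny then lifts to $E_1\to E_2$, by comparison of dimensions. Let $\phi$ be normalized. A matrix $k\in K_m$ has the form $\phi_p\circ U_a$ if and only if $k$ and $\phi_p$ induce the same map $V_1\to V_2/V_2^0$. The group $K_m$ is transitive on the primitive linear forms in a class modulo $p^m$. So such a $k$ exists if and only if $\phi$ is an isomorphism on the \'etale Tate modules and respects the reduced level structures. As $\deg\phi=1$, the map $\phi$ is then an isomorphism. Hence $G_N(\tau_1,\tau_2)=0$ unless the reductions agree, and in that case exactly one normalized $\phi$ contributes.

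For this $\phi$, the set of $a$ with $\phi_p\circ U_a\in K_m$ is a coset $a_0+p^m\Z_p$. We may compute $Z(\tau_2)$ with $P'=\phi_p(P+a_0Q)\in T_pE_2$ in place of $P$. Since $\phi_p$ preserves eigenlines and determinants,
\[
\det(P',P'^{\,0})=\det(P+a_0Q,\ P^0+a_0Q)=\det(P,P^0)+a_0.
\]
So $Z(\tau_2)/Z(\tau_1)$ is a root of unity. Its order is $p^m|a_0|$, and this exceeds $1$ because the points are distinct. Therefore
\[
v(Z(\tau_1)-Z(\tau_2))=\frac p{p-1}\cdot\frac{p^{-m}}{|a_0|}=\mult(\phi).
\]
This completes the proof of Proposition \ref{local}.

\section{Proofs of Theorems \ref{main} and \ref{neron}}\label{proofs}

\subsection{Valuations along the components}
For $g\in\PGL_2(\Q_p)$ and a primitive column vector $t$, put $J_g(t)=|\det g|/\|gt\|^2$, where $\|\cdot\|$ is the maximum norm. Then
\begin{equation}\label{conformal}
v(gt\wedge gt')=v(t\wedge t')-\tfrac12\log_pJ_g(t)-\tfrac12\log_pJ_g(t'),
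\end{equation}
where $\log_p$ is the real logarithm to base $p$. Hence $\EE$ is $\PGL_2(\Q_p)$-invariant on pairs of measures of mass zero, one of which has bounded density. Write $\EE(t,\lambda)=\int v(t\wedge t')\,d\lambda(t')$. Let $\varsigma$ be the $\SL_2(\Z_p)$-invariant probability measure. Since $g_*(J_g\varsigma)=\varsigma$, equation \eqref{conformal} also gives
\begin{equation}\label{potential}
\EE\bigl(t,(J_g-1)\varsigma\bigr)=\tfrac12\log_pJ_g(t)+\mathrm{const}.
\end{equation}

Call a point of $X(N)$ \emph{admissible} if it is a cusp, a CM point, or a point with good ordinary reduction. If $y$ has ordinary reduction on the component $t$, let $\lambda_y$ be the uniform probability measure on the class of $t$ modulo $p^m$. For CM points this agrees with the earlier definition.

\begin{Lemma}\label{boundary}
Let $f$ be a rational function on $X(N)$ whose zeros and poles are admissible. Then the leading coefficient of $f$ at a cusp $t$ has valuation $v_t(f)$. Moreover
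\[
v_t(f)-\frac{12}{\ind\Gamma(N)}\,\EE(t,\lambda_{\dv f})
\]
is independent of $t\in\PP^1(\Q_p)$.
\end{Lemma}

\begin{proof}
The first assertion follows from \eqref{weier}, because the punctured residue disc of a cusp contains no admissible point.

Let $g$ be an integral matrix whose determinant is a power of $p$. Increasing $m$ multiplies $\ind\Gamma(N)$ and $\lambda_{\dv f}$ by the same number, so we may assume that $\det g$ divides $p^m$. Let $\Delta$ be the discriminant modular form. Then $\Delta_g=(\Delta|_{12}\,g)/\Delta$ is a modular unit of level $N$, where the slash operator includes the factor $(\det g)^6$.

Let $t=\gamma\infty$ with $\gamma\in\SL_2(\Z)$. Write $g\gamma=\gamma'\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $\gamma'\in\SL_2(\Z)$ and $a>0$. Then $a/d=J_g(t)$, and
\[
\Delta_g(\gamma z)=(a/d)^6\,\Delta\bigl((az+b)/d\bigr)/\Delta(z).
\]
Hence $\ord_t\Delta_g=N(J_g(t)-1)$ and $v_t(\Delta_g)=6\log_pJ_g(t)$. By Theorem \ref{jensen} and \eqref{weier}, we have $v(\Delta_g(y))=\int v_t(\Delta_g)\,d\lambda_y$ for every admissible $y$ which is not a cusp.

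Weil reciprocity says that the product of the tame symbols of $f$ and $\Delta_g$ over all points is $1$. Taking valuations gives
\[
\sum_{\text{cusps }t}\ord_t(\Delta_g)\,v_t(f)=\int v_t(\Delta_g)\,d\lambda_{\dv f}(t).
\]
There are $\ind\Gamma(N)/N$ cusps, evenly distributed over $\PP^1(\Z/p^m)$. The measure $\lambda_{\dv f}$ has mass zero. So by \eqref{potential} the last identity reads
\[
\ind\Gamma(N)\int v_t(f)\,(J_g-1)\,d\varsigma=12\int\EE(t,\lambda_{\dv f})\,(J_g-1)\,d\varsigma.
\]
Thus the locally constant function in the lemma is orthogonal to every $J_g-1$.

It remains to see that the $J_g$ span the locally constant functions. Given $t_0\in\PP^1(\Q)$ and $j\geq0$, choose $g\in\left(\begin{smallmatrix}1&0\\0&p^j\end{smallmatrix}\right)\SL_2(\Z)$ with $\|gt\|=\max(|t\wedge t_0|,p^{-j})$. Then $J_g$ is a combination of the characteristic functions of the classes of $t_0$ modulo $p^i$, $0\le i\le j$, with nonzero coefficient for $i=j$. The assertion follows by induction on $j$.
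\end{proof}

\subsection{Change of group}
Let $\Gamma$ be a congruence group. Choose $N=p^mM$ as above so that $\Gamma$ contains the image $\overline\Gamma(N)$ of $\Gamma(N)$. Let $\mathrm{pr}:X(N)\to X_\Gamma$ be the projection, so that $\mathrm{pr}^*[y]=\sum_{g\in\overline\Gamma(N)\backslash\Gamma}[gy]$.

The set $\widehat\Gamma$ is the disjoint union of the closures of the cosets $\pm\Gamma(N)g$, where $g$ runs over primitive integral representatives. Each $g$ is the matrix of an isogeny $E_{g\tau_2}\to E_{\tau_2}$ which commutes with complex multiplication. Composing $\phi$ and $k$ with this isogeny preserves $\Lambda(\phi,k)$, the measure $dk$ and the condition $k=\phi_p\circ U_a$. Together with $\mu_{gy}=g_*\mu_y$, this gives
\begin{equation}\label{change}
G_\Gamma(\tau_1,\tau_2)=\sum_{g\in\overline\Gamma(N)\backslash\Gamma}G_N(\tau_1,g\tau_2),\qquad
\frac{\lambda_{\mathrm{pr}^*B}}{\ind\Gamma(N)}=\frac{\lambda_B}{\ind\Gamma}.
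\end{equation}
In particular, $G_\Gamma$ is a finite sum, as stated in the introduction. If $B$ has degree zero, the invariance of $\EE$ shows that for $\mu$ of mass zero, $\EE(\mu,\lambda_B)$ does not change when $\mu$ is averaged over the closure of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{main}]
The function $f=\pi-\pi(\tau_2)$ on $X(N)$ has divisor $\mathrm{pr}^*([\tau_2]-[\infty])$ and leading coefficient $1$ at $\infty$. So it is defined over $\overline\Q$, and $v_\infty(f)=0$. Lemma \ref{boundary} and \eqref{change} give
\[
\int v_t(f)\,d\mu_{\tau_1}(t)=\frac{12}{\ind\Gamma}\,\EE(\mu_{\tau_1}-\mu_\infty,\ \lambda_{\tau_2}-\lambda_\infty).
\]
We may replace the first argument by its average $\lambda_{\tau_1}-\lambda_\infty$. Now \eqref{mainf} follows from Proposition \ref{local} and \eqref{change}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neron}]
N\'eron's pairing is bilinear, is continuous in the points of the divisors, and satisfies the projection formula $\langle\mathrm{pr}_*A',B\rangle_v=\langle A',\mathrm{pr}^*B\rangle_v$; see \cite{GrH}. By \eqref{change}, we may therefore assume that $X_\Gamma=X(N)$.

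Let $l$ be the genus. Choose distinct points $z_1,\dots,z_l$ with good ordinary reduction such that $\sum[z_i]$ is nonspecial, and such that no $z_i$ has the same reduction as a point of $A$. Let $F/\Q_p$ be a finite extension over which these points and those of $A$ and $B$ are defined. The map $(z_i')\mapsto\sum([z_i']-[z_i])$ sends every neighborhood of $(z_i)$ in $X(N)(F)^l$ onto a neighborhood of zero in the $F$-points of the Jacobian. The latter group is compact. Hence there are $n\ge1$, points $z_i'$ as close to $z_i$ as we please, and a function $f$ with
\[
\dv f=nB+\sum_i\bigl([z_i']-[z_i]\bigr).
\]
We take $z_i'$ in the residue disc of $z_i$. Then $\dv f$ is admissible and $\lambda_{\dv f}=n\lambda_B$. Proposition \ref{local} and Lemma \ref{boundary} give
\[
v(f(A))=n\Bigl(\sum_{i,j}a_ib_j\,G_N(x_i,y_j)+\frac{12}{\ind\Gamma(N)}\,\EE(\lambda_A,\lambda_B)\Bigr).
\]
The left side equals $n\langle A,B\rangle_v+\langle A,\sum([z_i']-[z_i])\rangle_v$. The last term tends to zero as $z_i'\to z_i$. Dividing by $n\geq1$ proves the theorem.
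\end{proof}

\end{document}
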